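# The extension problem for singular unitary representations of conformal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=LN$ be the Siegel parabolic subgroup of the conformal group $G$ of a simple Jordan algebra. Dvorsky and Sahi proved that the representation of $P$ on scalar $L^2$-functions on an admissible non-open orbit extends to $G$. We give a necessary and sufficient condition for an arbitrary unitary representation of $P$ on a non-open orbit to extend, over any local field of characteristic zero. This classifies the singular unitary representations of $E_7$ and of $\mathrm{Spin}(p,q)$. For split $E_7$, the singular unitary dual consists of three points and a copy of the entire genuine unitary dual of $\mathrm{Mp}_2$.

## 1. Introduction

### The problem

Let $F$ be a local field of characteristic $0$ with a nontrivial additive character $\psi$. We use $\psi$ to identify characters of vector groups with linear forms. Algebraic groups are identified with their $F$-points. Representations are unitary, on separable Hilbert spaces, and induction is unitary.

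Let $J$ be a central simple Jordan algebra over $F$ whose identity is a sum of $n\ge2$ orthogonal primitive idempotents, with Peirce spaces $J_{ij}$. Complex algebras are taken over $F=\mathbb C$. Let $G$ be the simply connected conformal group of $J$, and $P=LN$ its Siegel parabolic, with $N\cong J$. We assume that
$$F=\mathbb C\quad\text{or}\quad \dim J_{12}\text{ is even}.\tag{1}$$
This excludes only two families over $F\ne\mathbb C$. The symmetric matrices are treated in [H, L2]. For odd-dimensional spin factors nothing extends (see the remark after Lemma 5).

A representation is *carried by* $\Omega\subset\widehat N$ if the spectral measure of $N$ vanishes off $\Omega$. It is *singular* if it is carried by the union of the non-open $L$-orbits, which are the orbits of rank less than $n$. If $y\in\widehat N$ has stabilizer $S_y$ in $L$, the representations of $P$ carried by $\mathcal O=Ly$ are
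$$\Theta(\sigma)=\operatorname{Ind}_{S_yN}^P(\sigma\otimes y),$$
where $\sigma$ is a representation of $S_y$. They act on $L^2(\mathcal O;\mathcal H_\sigma)$.

**Problem.** For non-open $\mathcal O\neq\{0\}$, which $\Theta(\sigma)$ extend to $G$ on the same Hilbert space?

### Previous results

* Dvorsky and Sahi [DS] proved that $\Theta(1)$ extends for admissible orbits in non-Euclidean real Jordan algebras. They also obtained extensions for almost every $\sigma$ in certain quasi-regular representations, by decomposing tensor products. Scalar models were developed further in [KØ, BSZ, HKM, MS], and recently applied in [FL]. For $p$-adic fields see [KaS, To, KoS].
* For matrix Jordan algebras, Howe, Li and Scaramuzzi [H, L1, L2, Sc] describe low rank representations by theta lifting in the stable range.
* For Lorentzian spin factors, Angelopoulos and Laoues [AL] determined the $\sigma$ that extend.
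* For split real $E_7$, Salmasian [Sa] injects a class of small representations, defined by a different notion of rank, into the unitary dual of $SL_2\times\mathrm{Spin}(4,5)$. The image is not determined there.

To my knowledge, the problem was unsolved for general spin factors and for exceptional Jordan algebras.

### Results

An orbit of rank $k$ contains *diagonal* elements $y=y_1+\dots+y_k$, with $0\ne y_i\in J_{ii}^*$. Let $G_k\subset G$ be the conformal group of $\bigoplus_{a,b>k}J_{ab}$. Then $L\cap G_k\subset S_y$. The Weil representation defines a character $c_y$ of $L\cap G_k$; see (3).

The algebra $J$ is *reduced* if $J_{ii}=F$. In that case all $J_{ij}$, $i\neq j$, are similar to one quadratic space $V$. Let $\chi_V$ be its discriminant character, which is trivial if $F=\mathbb C$.

If $J$ is reduced and $n=2$, then $G=\mathrm{Spin}(V\perp\mathsf H\perp\mathsf H)$, where $\mathsf H$ is the hyperbolic plane. For $y$ of rank one, $S_y=(\mathrm{Spin}(V)\times F^\times)\ltimes V$, with $F^\times=L\cap G_1$. Call a representation $\sigma$ of $\mathrm{Spin}(V)$ **conformal** if $\Theta(\sigma\boxtimes\chi_V)$ extends to $G$. This does not depend on $y$, since the adjoint group rescales $y$ while centralizing $\mathrm{Spin}(V)\times F^\times$.

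**Theorem 1.** Let $\pi$ be a representation of $P$ carried by an orbit $\mathcal O$ of rank $k$, where $1\le k<n$. For $y\in\mathcal O$, write $\pi=\Theta(\sigma_y)$.

(a) If $\pi$ extends to $G$, then for one, equivalently every, diagonal $y\in\mathcal O$,
$$L\cap G_k\text{ acts in }\sigma_y\text{ by the character }c_y.\tag{$*$}$$
This condition forces the unipotent radical of $S_y$ to act trivially. The extension is unique, and $P$-intertwiners between extensions are $G$-intertwiners. In particular, the extension is irreducible exactly when $\sigma_y$ is.

(b) If $k\le n-2$, or if $J$ is not reduced, then $(*)$ is also sufficient.

(c) If $k=n-1$ and $J$ is reduced, then $\pi$ extends if and only if $(*)$ holds and the restriction of $\sigma_y$ to $\mathrm{Spin}(J_{n-1,n})\subset G_{n-2}$ is conformal for every diagonal $y\in\mathcal O$.

For $V=\mathsf H\perp V'$, a representation of $\mathrm{Spin}(V)$ is called singular if its spectrum on the unipotent radical $N_V\cong V'$ is carried by the null cone, including $0$.

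**Theorem 2.** Let $V\neq0$, with $\dim V$ even or $F=\mathbb C$.

(a) If $V$ is isotropic, then $\sigma$ is conformal if and only if it is singular.

(b) If $\dim V\le2$, every $\sigma$ is conformal.

(c) ([AL]) If $V$ is real and definite, then $\sigma$ is conformal if and only if all its constituents have highest weights of the form $(s,\dots,s,\pm s)$.

Let $\Sigma(V)$ be the set of irreducible singular representations of $\mathrm{Spin}(V)$. For isotropic $V$, the nonzero null vectors of $V\perp\mathsf H$ form one $L$-orbit. Since $N$-fixed vectors are $G$-fixed, we obtain the recursion
$$\Sigma(V\perp\mathsf H\perp\mathsf H)\cong\{1\}\sqcup\Sigma(V).\tag{2}$$
The initial cases are as follows.

* $\Sigma(\mathsf H)=\widehat{F^\times}$.
* $\Sigma(\mathsf H\perp\mathsf H)$ consists of all $\tau\boxtimes1$ and $1\boxtimes\tau$ with $\tau\in\widehat{SL_2(F)}$.
* In Witt index one and dimension at least three, $\Sigma=\{1\}$.
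* Over $\mathbb R$ and $\mathbb C$, the other cases of Witt index two are given by Theorem 2(b),(c).

For example, if $p>q\ge3$ are odd, then $\mathrm{Spin}(p,q)$ has exactly $(q-1)/2$ nontrivial irreducible singular representations.

In §5 we construct a fully faithful functor $\vartheta$ from genuine representations of $\mathrm{Mp}_2(F)$ to representations of split $\mathrm{Spin}_9(F)$. Here $\mathrm{Mp}_2(\mathbb C)=SL_2(\mathbb C)\times\{\pm1\}$.

**Theorem 3.** Let $k=n-1$ and assume $(*)$. In the following cases this means that $\sigma$ factors through the indicated quotient $G'$ of $S_y$.

(a) Let $G$ be split of type $E_7$, so that $G'=\mathrm{Spin}_9$. Then $\Theta(\sigma)$ extends if and only if $\sigma$ is the sum of a multiple of $1$ and some $\vartheta(\tau)$.

Write $\Xi(\tau)$ for the extension of $\Theta(\vartheta(\tau))$, and $\Pi_j$ for the extension of $\Theta(1)$ in rank $j$. The irreducible singular representations of $G$ are, without repetition,
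$$1,\qquad\Pi_1,\qquad\Pi_2,\qquad\Xi(\tau)\quad(\tau\in\widehat{\mathrm{Mp}_2(F)}\text{ genuine}).$$
Moreover,
$$\Pi_1\otimes\Pi_1\cong\Xi(\Gamma),\qquad\Gamma=\operatorname{Ind}_{U\times\{\pm1\}}^{\mathrm{Mp}_2}(\psi'\otimes\operatorname{sgn}),$$
for a nontrivial character $\psi'$ of the upper unipotent subgroup $U$.

(b) Let $G=E_{7(-25)}$, so that $G'=\mathrm{Spin}(9)$ or $\mathrm{Spin}(1,8)$. Then $\Theta(\sigma)$ extends if and only if $\sigma|_{\mathrm{Spin}(8)}$ is a sum of spaces of spherical harmonics on $J_{12}=\mathbb R^8$.

(c) Let $J=\mathrm{Herm}_n(C)$, $n\ge3$, where $C$ is the split quaternion algebra or Hamilton's quaternions, so that $G'=U(y)\times SL_1(C)$. For irreducible $\sigma=\sigma_1\boxtimes\sigma_2$, the representation $\Theta(\sigma)$ extends if and only if $\sigma_1$ or $\sigma_2$ is trivial.

### What is new

Taking $\sigma=1$ recovers the extensions of [DS], for the simply connected groups. For matrix algebras the conclusions are largely those of Howe, Li and Scaramuzzi, here with a uniform proof.

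The main new results are the criterion in Theorem 1(c), Theorem 2(a) with the classification (2), and the classification for $E_7$. Many individual representations in these lists have other constructions, for example as degenerate principal series or highest weight modules. The theorems prove that the lists are exhaustive and give every member an $L^2$-model. Since $\Gamma$ is tempered, the tensor square used in [DS] reaches only tempered $\tau$, and only almost everywhere. Theorem 3 lifts every genuine unitary $\tau$.

Open orbits are not treated. I also do not list the conformal representations of the anisotropic four-dimensional $p$-adic quadratic space. Thus, for the $p$-adic groups that reduce to that space, the criterion is not made explicit. Over $\mathbb R$ and $\mathbb C$, and for $E_7$ over every $F$, the answer is complete.

The proofs combine Howe's rank method [H] with the idea of gluing representations of parabolic subgroups, used for minimal representations by Kazhdan–Savin [KaS] and Torasso [To].

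## 2. Preliminaries

### Standard tools

**Mackey theory** [Ma]. Let $A$ be a closed normal vector subgroup of $H$, and let $\chi\in\widehat A$ have locally closed orbit. Induction is an equivalence from representations of $H_\chi$ on which $A$ acts by $\chi$ to representations of $H$ carried by $H\chi$. We write $\pi\mapsto\pi[\chi]$ for its inverse and call $\pi[\chi]$ the *fibre*.

If $A\subset H'\subset H$ and finitely many distinct open orbits $H'\chi_i$ have conull union in $H\chi$, then
$$\pi|_{H'}\cong\bigoplus_i\operatorname{Ind}_{H'_{\chi_i}}^{H'}\pi[\chi_i].$$
Also, the spectral projection of an $H$-invariant subset of $\widehat A$ commutes with induction from subgroups containing $A$.

**Stone–von Neumann.** Suppose the Schrödinger representation of a Heisenberg group $\mathrm{Heis}$ extends to a representation $\omega$ of $M\ltimes\mathrm{Heis}$. Then $\kappa\mapsto\kappa\otimes\omega$ is an equivalence from representations of $M$ to representations of $M\ltimes\mathrm{Heis}$ with that central character.

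**Tits' theorem** [Ti, §13]. A group with a BN-pair is the amalgam of its standard parabolic subgroups of semisimple rank at most two. Consequently, suppose that any two simple reflections of $G$ lie together in one of the standard parabolics $H_1,\dots,H_r$. Then representations of the $H_i$ on one Hilbert space that agree on pairwise intersections extend to $G$. The extension is continuous, because it is continuous on each minimal parabolic and hence on the big cell.

**Howe–Moore** [HM]. In a representation of an isotropic, simply connected, almost simple group, a vector fixed by a noncompact closed subgroup is fixed by the whole group.

The next lemma is a form of Mautner's phenomenon.

**Lemma 4.** (i) If $h$ acts by a scalar in $\rho$ and $h^mgh^{-m}\to g_0$, then $\rho(g)=\rho(g_0)$.

(ii) In the setting of Mackey theory, suppose that $H'\chi$ is open and conull in $H\chi$. Suppose that $H_\chi=E\,H'_\chi$ and that some $h\in H'_\chi$ contracts $E$ to $1$. Then a representation of $H'$ carried by $H'\chi$, on whose fibre $h$ acts by a scalar, has at most one extension to $H$.

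*Proof.* Part (i) follows from $\rho(g)=\rho(h^mgh^{-m})$. In (ii), any extension is carried by $H\chi$, and $E$ acts trivially on its fibre by (i). The identity map between two extensions is induced by an $H'_\chi$-map of fibres. That map is therefore an $H_\chi$-map, so the identity is an $H$-map. ∎

### Structure theory

We use the following standard consequences of the Peirce decomposition; see [Lo] and, over $\mathbb R$, [DS, §§2–3].

The idempotents give commuting copies of $SL_2$, with coroots $h_1,\dots,h_n$. The nonzero weights on $\mathfrak g$ are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, with $\mathfrak g_{\varepsilon_i+\varepsilon_j}=J_{ij}$. Let $P_j=L_jU_j$ be the parabolic defined by the cocharacter $h_1\cdots h_j$, so that $P_n=P$. Put
$$Z_j=\exp\bigoplus_{a\le b\le j}J_{ab},\qquad N_j=N\cap G_j,\qquad Y_j=U_j\cap L,\qquad R_j=G_jU_j.$$

**(S1)** The $P_j$ contain a common minimal parabolic and omit pairwise disjoint sets of simple roots. Hence Tits' theorem applies to any three of them. The groups $Z_j$ and $R_j$ are normal in $P_j$, and $Z_j$ is central in $R_j$. We have $N\subset R_j$ and $P_j=(P\cap P_j)G_j$. The group $G_j$ is perfect and is generated by the conjugates of $N_j$.

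**(S2)** An invertible $\eta\in\widehat Z_j$ makes $U_j/Z_j$ symplectic, with complementary Lagrangians $Y_j$ and $(N\cap U_j)/Z_j$. Every element of $\widehat N$ restricting to $\eta$ is uniquely $u(\eta+y')=u\eta+y'$, with $u\in Y_j$ and $y'\in\widehat N_j$. Its rank is $j+\operatorname{rank}y'$.

**(S3)** There are finitely many $L$-orbits, each open among the elements of its rank. For diagonal $y$ of rank $k$,
$$S_y=(S_y\cap L_k)\ltimes\overline Y_k,$$
where $\overline Y_k$ is opposite to $Y_k$. The orbit $(P\cap P_k)y$ is open and conull in $Ly$. The diagonal elements of $Ly$ are conjugate under $L\cap L_k$. For $j\le k$, almost every element of $Ly$ is invertible on $Z_j$.

For invertible $\eta\in\widehat Z_j$, the metaplectic cover splits over $G_j$. For classical $G$ this follows from [Ku]: the cover splits over a member of an irreducible dual pair unless it is a symplectic group paired with an odd-dimensional quadratic space over $F\ne\mathbb C$. Assumption (1) excludes that case.

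For $E_7$, the long root subgroup $G_2=SL_2$ acts on $U_j/Z_j$ as $F^2\otimes\bigoplus_{i\le j}J_{i3}$ plus a trivial summand, so the cover splits over it. It then splits over $G_j$. This follows from [Mo] in the split case. In the real case it follows because this $SL_2$ carries the fundamental group.

We thus have a unique Weil representation $\omega_\eta$ of $R_j$. Its Schrödinger model defines a character $c_\eta$ of finite order of $P\cap G_j$, trivial on $N_j$, by
$$\omega_\eta|_{P\cap R_j}\cong\operatorname{Ind}_{(P\cap G_j)(N\cap U_j)}^{P\cap R_j}(c_\eta\otimes\eta).\tag{3}$$
For diagonal $y$ of rank $k$, taking $j=k$ gives $c_y$. Weil representations are multiplicative in orthogonal sums. So if $y=\eta+y'$ with $\eta=y_1+\dots+y_j$, then
$$c_y=c_\eta\,c_{y'}\quad\text{on }L\cap G_k,\tag{4}$$
where $c_{y'}$ is formed in $G_j$.

For reduced $J$, the character $c_y$ is determined by $c_y(h_n(t))=\chi_V(t)^k$. For non-reduced real $J$ it is trivial, since $L\cap G_k$ is connected. For the Schrödinger and mixed models used below, see [MVW].

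## 3. Proof of Theorem 1

### Uniqueness

Let $\Omega_k$ be the set of elements of rank $k$ in $\widehat N$ that are invertible on $Z_k$.

**Lemma 5.** Every $U_k$-intertwiner between representations of $R_k$ carried by $\Omega_k$ is an $R_k$-intertwiner.

*Proof.* By taking a direct sum, it suffices to treat endomorphisms. Disintegrate over the central subgroup $Z_k$. Almost every component is carried by $\Omega_k$ and has the form $\kappa\otimes\omega_\eta$, with $\kappa$ a representation of $G_k$.

By (3), $\omega_\eta$ is carried by $Y_k\eta$. The $N$-spectral measure of $\kappa\otimes\omega_\eta$ is the convolution of those of $\omega_\eta$ and $\kappa|_{N_k}$. By (S2), $u\eta+y'$ has rank $k$ only when $y'=0$. Thus $\kappa$ is trivial on $N_k$, and hence trivial.

An operator commuting with $U_k$ is decomposable, with components of the form $T_\eta\otimes1$. These commute with $R_k$. ∎

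By (S3), a representation of $P$ carried by the elements of rank $k$ is carried by $\Omega_k$. The groups $P$ and $R_k$ generate $G$. Hence $P$-intertwiners between representations of $G$ carried by the elements of rank $k<n$ are $G$-intertwiners. In particular extensions are unique, and direct summands of an extendable representation are extendable.

*Remark.* For an odd-dimensional spin factor over $F\ne\mathbb C$, the same argument would produce a genuine representation $\kappa$ of $\mathrm{Mp}_2$ that is trivial on a root subgroup. The conjugates of that subgroup generate $\mathrm{Mp}_2$. So no nonzero $\Theta(\sigma)$ of rank one extends to $G$.

### Descent

Say that $\pi$ *extends to* a subgroup $H$ if $\pi|_{P\cap H}$ does. Fix $1\le j\le k$. For diagonal $y\in\mathcal O$, write $y=\eta+y'$ with $\eta=y_1+\dots+y_j$, and put
$$\kappa_y=\operatorname{Ind}_{(S_y\cap G_j)N_j}^{P\cap G_j}(\sigma_y\,c_\eta^{-1}\otimes y').$$

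**Proposition 6.** The representation $\pi$ extends to $P_j$ if and only if every $\kappa_y$ extends to $G_j$.

*Proof.* The $Z_j$-spectrum of $\pi$ is carried by finitely many $(P\cap P_j)$-orbits of invertible elements, each with a diagonal representative $\eta$. By (S1), these are also $P_j$-orbits. Hence $\pi$ extends to $P_j$ exactly when each fibre $\pi[\eta]$ extends from $(P\cap P_j)_\eta$ to $(P_j)_\eta=(P\cap P_j)_\eta R_j$.

By (S2) and (S3), the elements of $\mathcal O$ above $\eta$ form finitely many relatively open $(P\cap R_j)$-orbits. Choose diagonal representatives $y=\eta+y'$. Mackey theory, (3) and the projection formula give
$$\pi[\eta]|_{P\cap R_j}\cong\bigoplus_y\operatorname{Ind}_{(S_y\cap G_j)N}^{P\cap R_j}(\sigma_y\otimes y)\cong\Big(\bigoplus_y\kappa_y\Big)\otimes\omega_\eta.$$
Extensions of this representation to $R_j$ correspond to extensions of $\bigoplus\kappa_y$ to $G_j$. There is at most one, and it exists exactly when every $\kappa_y$ extends. For $j<k$ this follows from the consequences of Lemma 5, applied to $G_j$. For $j=k$ there is one summand; it is trivial on $N_k$, so any extension is trivial. This proves necessity.

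Conversely, let $\rho$ be the extension to $R_j$. For $p\in(P\cap P_j)_\eta$, the map
$$r\longmapsto\pi[\eta](p)^{-1}\rho(prp^{-1})\,\pi[\eta](p)$$
is another extension, so it equals $\rho$. Therefore $pr\mapsto\pi[\eta](p)\rho(r)$ is a well-defined representation of $(P_j)_\eta$. ∎

Taking $j=k$ shows that
$$\pi\text{ extends to }P_k\iff(*).\tag{5}$$
By (S3), one diagonal $y$ suffices in $(*)$. For $|t|<1$, the element $h_{k+1}(t)\cdots h_n(t)$ of $L\cap G_k$ contracts $\overline Y_k$. Lemma 4(i) now completes part (a).

From here on assume $(*)$, and let $\pi_k$ be the extension to $P_k$.

### The case $k\le n-2$

Fix a diagonal $y$ and $|t|<1$. Put
$$\zeta=y|_{Z_{k+1}},\quad B=P\cap P_k\cap P_{k+1},\quad h=h_{k+1}(t),\quad E=\exp\bigoplus_{i\le k}\mathfrak g_{\varepsilon_{k+1}-\varepsilon_i}.$$
Applying (S3) to the Peirce subalgebra $Z_{k+1}$ gives
$$(P_{k+1})_\zeta=E\,(L_k\cap L_{k+1})_\zeta\,U_{k+1}=E\,(P_k\cap P_{k+1})_\zeta,$$
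and shows that $B\zeta=(P_k\cap P_{k+1})\zeta$ is open and conull in $P_{k+1}\zeta$. Also $P\cap P_k=B(L\cap G_k)$, so $By$ is conull in $\mathcal O$.

Let $\rho$ be the fibre at $\zeta$ of $\pi_k|_{P_k\cap P_{k+1}}$. Then
$$\rho|_{B_\zeta}=\operatorname{Ind}_{B_y}^{B_\zeta}(\sigma_y\otimes y),\qquad B_\zeta=(Y_k\cap Y_{k+1})B_y,$$
where the second equality follows from (S2). The element $h$ centralizes $Y_k\cap Y_{k+1}$, and it acts in $\sigma_y$ by a scalar by $(*)$. So it acts in $\rho$ by a scalar.

All weights of $h_{k+1}$ on $(P_{k+1})_\zeta$ are nonnegative, and those on $E$ are positive. Therefore $r(g)=\lim_m h^mgh^{-m}$ is a continuous homomorphism
$$r:(P_{k+1})_\zeta\to(P_k\cap P_{k+1})_\zeta.$$
By Lemma 4(i), $\rho\circ r$ extends $\rho$. Inducing it gives a representation $\pi_{k+1}$ of $P_{k+1}$ that agrees with $\pi_k$ on $P_k\cap P_{k+1}$.

The representations $\pi_{k+1}$ and $\pi$ agree on $B$. By Lemma 4(ii), with $H=P\cap P_{k+1}$, $H'=B$ and $\chi=\zeta$, they agree on $P\cap P_{k+1}$. Tits' theorem glues $\pi$, $\pi_k$ and $\pi_{k+1}$ to a representation of $G$.

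### The case $k=n-1$

Suppose first that $n\ge3$ and that $\pi$ has an extension $\pi_{n-2}$ to $P_{n-2}$. By Lemma 5 it agrees with $\pi_{n-1}$ on $R_{n-1}$, and hence on
$$P_{n-2}\cap P_{n-1}=(P\cap P_{n-2}\cap P_{n-1})R_{n-1}.$$
Tits' theorem then extends $\pi$ to $G$. By Proposition 6 with $j=n-2$, it follows that $\pi$ extends to $G$ exactly when every $\kappa_y$ extends to $G_{n-2}$. By (4), these $\kappa_y$ satisfy $(*)$ for $G_{n-2}$.

If $J$ is reduced, then $c_\eta$ is trivial on $\mathrm{Spin}(V)$, because that group lies in the perfect subgroup $\mathrm{Spin}(V\perp\mathsf H)$ of $L\cap G_{n-2}$. This proves (c) for $n\ge3$. For $n=2$, part (c) is the definition of conformality.

It remains to treat non-reduced $J$ with $n=2$. There are two families, and classical constructions cover both.

*The group $G=SL_4(\Delta)$, for a central division algebra $\Delta$.* The quotient of $S_y$ by $(L\cap G_1)\overline Y_1$ is $\Delta^\times$. Induce a representation of $\Delta^\times$ from the stabilizer of a line, and realize it on equivariant functions on $\Delta^2\oplus\Delta^2$. Fourier transform in the first variable identifies its restriction to $P$ with $\Theta(\sigma)$. Every $\sigma$ factoring through $\Delta^\times$ arises in this way. By (a), $c_y=1$, so these are all the $\sigma$ satisfying $(*)$.

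*The quaternionic group $G=Sp(2,2)$.* Here $S_y\cap L_1=K\times(L\cap G_1)$, where $K$ is the compact isometry group of a skew-Hermitian line. The Weil representation of the dual pair $(K,G)$ restricts to $P$ as $\Theta(\sigma)$, with $\sigma|_K$ the regular representation. Every representation of $S_y$ satisfying $(*)$ is a direct sum of summands of this $\sigma$, so its induced representation extends. ∎

## 4. Proof of Theorem 2

For anisotropic $V$, part (b) follows from the argument just given. Use the Weil representation of $Sp_4(\mathbb C)$ if $\dim V=1$, and that of $SU(2,2)$ paired with $U(1)$ if $\dim V=2$. In each case the fibre is the regular representation of the compact group $\mathrm{Spin}(V)$. The case $V=\mathsf H$ is included in (a).

For (c), the theorem of [AL] is as follows. The massless representation of the Poincaré group attached to an irreducible representation $\sigma$ of $\mathrm{Spin}(2m)$ extends unitarily to the universal cover of $SO_0(2,2m+2)$ exactly when $\sigma$ has highest weight $(s,\dots,s,\pm s)$. Such an extension descends to $G$. Indeed, the proof of Lemma 5 shows that the cover of $G_1=SL_2(\mathbb R)$ acts through Weil representations of $SL_2(\mathbb R)$ itself, and $G_1$ carries the fundamental group of $G$. Theorem 1(a) then identifies the restriction to $P$ as $\Theta(\sigma\boxtimes\chi_V)$.

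The rest of this section proves (a).

### Notation for orthogonal groups

Write $W=\mathsf H_1\perp\dots\perp\mathsf H_k\perp V_k$, with hyperbolic pairs $e_i,f_i$, and identify $\mathfrak{so}(W)$ with $\Lambda^2W$. Let $Q_k\subset\mathrm{Spin}(W)$ be the stabilizer of $X_k=\langle e_1,\dots,e_k\rangle$. The characters of its normal subgroup $A_k=\exp\Lambda^2X_k$ are the alternating forms on $X_k$.

For $k\ge2$, let $\xi_k$ be the form with $\xi_k(e_1,e_2)=1$ and radical $K_k=\langle e_3,\dots,e_k\rangle$. Put $D_k=(Q_k)_{\xi_k}$. The action on $K_k^\perp/K_k$ gives a homomorphism
$$D_k\longrightarrow(SL_2\times SO(V_k))\ltimes\mathrm{Heis}(X_2\otimes V_k).$$
Let $\omega_k$ be the pullback of the Weil representation on $L^2(V_k)$, normalized so that $SO(V_k)$ acts geometrically. For odd $\dim W$ and $F\ne\mathbb C$, replace $SL_2$ by $\mathrm{Mp}_2$.

For $2\le j<k$, the mixed model states that
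$$\omega_j|_{D_j\cap Q_k}\cong\operatorname{Ind}_{D_k\cap Q_j}^{D_j\cap Q_k}\omega_k.$$
The group $Q_j\cap Q_k$ is transitive on $Q_j\xi_j$. So for any representation $\kappa$ of $D_j/A_j$, taken genuine when a cover is needed,
$$\operatorname{Ind}_{D_j}^{Q_j}(\kappa\otimes\omega_j)\big|_{Q_j\cap Q_k}\cong\operatorname{Ind}_{D_k\cap Q_j}^{Q_j\cap Q_k}(\kappa\otimes\omega_k).\tag{6}$$
The orbit of $\xi_k$ under $Q_2\cap\dots\cap Q_k$ consists of the rank two forms that are nonzero on $X_2$. It is conull in $Q_k\xi_k$.

### Extending to $Q_3$

Now let $V=V_2=\mathsf H_3\perp V_3$. Then $P=Q_1$, $P_1=Q_2$, and we may take $y=f_2$. Put
$$\pi_1=\Theta(\sigma\boxtimes\chi_V),\qquad\pi_2=\operatorname{Ind}_{D_2}^{Q_2}(\sigma\otimes\omega_2).$$
The Schrödinger model identifies their restrictions to $Q_1\cap Q_2$. By Lemma 5, any extension of $\pi_1$ to $G$ restricts to $\pi_2$ on $Q_2$.

Put $D=D_3\cap Q_2$. By (6), the fibre of $\pi_2|_{Q_2\cap Q_3}$ at $\xi_3$ is the representation $\rho=\sigma\otimes\omega_3$ of $D$. Thus $\pi_2$ extends to $Q_3$ exactly when $\rho$ extends to $D_3$.

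**Lemma 7.** The representation $\rho$ extends to $D_3$ if and only if $\sigma$ is singular.

*Proof.* Let $\mathcal U$ be the unipotent radical of $Q_3$. Let $M=SL(X_2)\times L_V$, where $L_V$ is the Levi factor of the stabilizer of $Fe_3$ in $\mathrm{Spin}(V)$. For $\lambda\in X_2^*$, let $\epsilon_\lambda\in SL(X_3)$ fix $e_3$ and send $x\in X_2$ to $x+\lambda(x)e_3$. With $E=\{\epsilon_\lambda\}$, we have
$$D=M\ltimes\mathcal U,\qquad D_3=(M\ltimes E)\ltimes\mathcal U.$$

The subgroup $\exp(X_2\wedge e_3)$ is normal in $D_3$ and acts trivially in $\rho$. The quotient of $\mathcal U$ by it is $\mathrm{Heis}(X_2\otimes V_3)\times N_V$. In the corresponding exponential coordinates $(w,z,u)$,
$$\epsilon_\lambda(w,z,u)\epsilon_\lambda^{-1}=(w,z,u+(\lambda\otimes1)w).\tag{7}$$
If $p$ is the spectral measure of $\sigma|_{N_V}$ on $V_3$, then
$$\rho(w,z,u)=\int_{V_3}\psi((v,u))\,dp(v)\otimes\omega_3(w,z).$$

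The symplectic form on $X_2\otimes V_3$ is the product of a symplectic form on $X_2$ and the form on $V_3$. Hence there is an $SL(X_2)$-equivariant isomorphism $\lambda\mapsto\lambda^\#$ from $X_2^*$ to $X_2$ such that
$$\langle\lambda^\#\otimes v,w\rangle=(v,(\lambda\otimes1)w).$$
Define a strongly continuous family of unitary operators by
$$T(\lambda)=\int_{V_3}dp(v)\otimes\omega_3(\lambda^\#\otimes v,0).$$
It has three properties.

1. By the Heisenberg relations, conjugation by $T(\lambda)$ implements (7) on $\rho(\mathcal U)$.

2. We have $\rho(m)T(\lambda)\rho(m)^{-1}=T(m\lambda)$ for $m\in M$. Indeed, suppose $m$ acts by $g$ on $X_2$, by $a$ on $e_3$, and by $b$ on $V_3$. It sends $\lambda^\#$ to $ag\lambda^\#$, and the spectral variable $v$ to $a^{-1}bv$. So it sends $\lambda^\#\otimes v$ to $(g\otimes b)(\lambda^\#\otimes v)$.

3. Again by the Heisenberg relations,
$$T(\lambda)T(\mu)=\left(\int_{V_3}\psi\big(\tfrac12\mu(\lambda^\#)(v,v)\big)\,dp(v)\otimes1\right)T(\lambda+\mu).$$

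By property 3, $T$ is a homomorphism exactly when $p$ is carried by $\{v:(v,v)=0\}$, that is, when $\sigma$ is singular. In that case properties 1 and 2 show that $\epsilon_\lambda\mapsto T(\lambda)$ extends $\rho$.

Conversely, let $\widetilde\rho$ be any extension, and put $\delta(\lambda)=T(\lambda)^{-1}\widetilde\rho(\epsilon_\lambda)$. By property 1, $\delta(\lambda)$ commutes with the Heisenberg group, so it acts on the factor $\mathcal H_\sigma$ alone. It therefore commutes with $\rho(SL(X_2))$, which acts on the other factor alone.

Property 2 now gives $\delta(g\lambda)=\delta(\lambda)$ for all $g\in SL(X_2)$. Every $SL(X_2)$-orbit in $X_2^*$ has $0$ in its closure, so $\delta(\lambda)=\delta(0)=1$. Thus $T$ is a homomorphism, and $\sigma$ is singular. ∎

This proves necessity in Theorem 2(a).

### Gluing

Suppose $\sigma$ is singular, and let $\pi_3$ be the extension of $\pi_2$ to $Q_3$. It agrees with $\pi_1$ on $H'=Q_1\cap Q_2\cap Q_3$. We show that they agree on $H=Q_1\cap Q_3$.

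The orbit $H'y$ consists of the null vectors $x\in\mathsf H_2\perp V$ with $(x,e_2)\ne0$, so it is conull in the cone. An element $g\in H_y$, acting on $e_1^\perp/e_1$, preserves $Ff_2$ and $\langle e_2,e_3\rangle$. Hence $ge_2=ae_2+be_3$ with $a\ne0$. It follows that
$$H_y=E_0H'_y,\qquad E_0=\{\epsilon_\lambda:\lambda(e_1)=0\}.$$
For $|t|<1$, the element $\operatorname{diag}(t,t^{-1})\in SL(X_2)$ contracts $E_0$ and acts on the fibre by the scalar $\chi_V(t)$. Lemma 4(ii) gives $\pi_1=\pi_3$ on $H$.

If $V_3\ne0$, then $Q_1$ omits only the first simple root, $Q_2$ omits only the second, and $Q_3$ contains both. Tits' theorem gives the extension to $G$.

If $V_3=0$, so that $G=SL_4$, repeat the construction with $f_3$ in place of $e_3$. This gives an extension to a parabolic $Q_3'$ with $Q_3\cap Q_3'=Q_2$. Apply Tits' theorem to $Q_1,Q_3,Q_3'$. ∎

## 5. Small representations of $\mathrm{Spin}_9$

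Keep the notation of §4, with $W$ split of dimension $9$. The next result is the spin group form of a case of Li's classification [L1, L2]. We give a direct proof, which also covers reducible representations.

**Proposition 8.** There is a fully faithful functor $\vartheta$ from genuine representations of $\mathrm{Mp}_2$ to representations of $\mathrm{Spin}(W)$ such that
$$\vartheta(\tau)|_{Q_k}\cong\operatorname{Ind}_{D_k}^{Q_k}(\tau\otimes\omega_k)\qquad(k=2,3,4).$$
A representation of $\mathrm{Spin}(W)$ has $A_4$-spectrum carried by the forms of rank at most two if and only if it is the sum of a multiple of $1$ and some $\vartheta(\tau)$.

*Proof.* Call the three induced representations $\pi_k(\tau)$, and put $B=Q_2\cap Q_3\cap Q_4$. By (6) and Mackey theory, $\pi_j(\tau)\cong\pi_k(\tau)$ on $Q_j\cap Q_k$, naturally in $\tau$.

The group $B\cap D_4$ contains $SL_2\ltimes\mathrm{Heis}(X_2\otimes V_4)$. Hence the $B$-intertwiners $\pi_4(\tau)\to\pi_4(\tau')$ are precisely those induced from $\operatorname{Hom}_{\mathrm{Mp}_2}(\tau,\tau')$. By naturality, the same holds for $\pi_2$ and $\pi_3$. In particular, every $B$-endomorphism of $\pi_k(\tau)$ commutes with $Q_k$.

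Transport $\pi_2$ and $\pi_3$ to the space of $\pi_4$, using the isomorphisms on $Q_2\cap Q_4$ and $Q_3\cap Q_4$. The remaining isomorphism, between $\pi_2$ and $\pi_3$ on $Q_2\cap Q_3$, becomes a $B$-automorphism. It therefore commutes with $\pi_2$, so $\pi_2=\pi_3$ on $Q_2\cap Q_3$. Tits' theorem produces $\vartheta(\tau)$. The description of intertwiners proves full faithfulness, and the formula for $k=4$ shows that the spectrum has rank two.

Conversely, let $\sigma$ have spectrum of rank at most two and no invariant vectors. By Howe–Moore it has no $A_2$-fixed vectors. Thus
$$\sigma|_{Q_2}=\operatorname{Ind}_{D_2}^{Q_2}(\kappa\otimes\omega_2)$$
for a genuine representation $\kappa$ of $\mathrm{Mp}_2\times\mathrm{Spin}(V_2)$.

Apply (6) with $j=2$ and $k=4$. The $A_4$-spectrum of $\kappa\otimes\omega_4$ consists of the forms $\xi_4+b\,e_3^*\wedge e_4^*$, where $b$ runs over the spectrum of $\kappa$ on $\exp(Fe_3\wedge e_4)$. Such a form has rank two only when $b=0$. So this root subgroup acts trivially in $\kappa$, and hence so does $\mathrm{Spin}(V_2)\cong Sp_4$. Therefore $\sigma|_{Q_2}=\pi_2(\tau)$ for some $\tau$.

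Finally, take $|t|<1$ and $h\in\mathrm{Spin}(W)$ acting by $t^2$ on $e_3$, by $t^{-2}$ on $f_3$, and trivially on $\mathsf H_3^\perp$. It acts trivially in $\tau\otimes\omega_3$ and contracts $E=\{\epsilon_\lambda\}$. Lemma 4(ii), with $H=Q_3$, $H'=Q_2\cap Q_3$ and $\chi=\xi_3$, shows that $\sigma$ and $\vartheta(\tau)$ also agree on $Q_3$. Since $Q_2$ and $Q_3$ generate the group, $\sigma=\vartheta(\tau)$. ∎

## 6. Proof of Theorem 3

In all three cases $\chi_V=1$ and $S_y\cap L_{n-1}=G'\times h_n(F^\times)$. So $(*)$ says that $\sigma$ factors through $G'$.

For $E_7$, the derived group of $L_2$ is $\mathrm{Spin}(Z_2)\times SL_2$, where $Z_2$ has dimension ten. We have $G'=\mathrm{Spin}(W)$, with $W=y^\perp\subset\widehat Z_2$. The group $\mathrm{Spin}(J_{23})$ is the standard subgroup $\mathrm{Spin}_8\subset G'$. From the point of view of $G'$, its vector representation is $J_{12}$, and its half-spin representations are $J_{13}$ and $J_{23}$.

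### (a) Split $E_7$

*The extension criterion.* The diagonal elements of rank two are conjugate under a maximal torus normalizing $\mathrm{Spin}_8$, so one $y$ suffices in Theorem 1(c).

By triality, the stabilizer of an isotropic line in $J_{23}$ is the stabilizer of an isotropic four-space $X_4$ in the vector representation. Its unipotent radical is $A_4$, and the quadratic form on $\widehat A_4$ is a multiple of the Pfaffian. Theorems 1(c) and 2(a) therefore show that $\Theta(\sigma)$ extends exactly when the $A_4$-spectrum of $\sigma$ has rank at most two. Now apply Proposition 8.

*The classification.* Let $\Pi$ be irreducible, singular and nontrivial. It has no $Z_1$-fixed vectors. The nonzero $\eta\in\widehat Z_1$ form one $P_1$-orbit, with stabilizer $R_1$. Hence
$$\Pi|_{P_1}=\operatorname{Ind}_{R_1}^{P_1}(\kappa\otimes\omega_\eta).$$
By the spectral computation in Lemma 5, the rank one spectral subspace is induced from $\kappa^{N_1}\otimes\omega_\eta$. By Howe–Moore, $\kappa^{N_1}=\kappa^{G_1}$. So this subspace is stable under $P_1$ as well as $P$, and hence under $G$.

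Thus $\Pi$ is carried either by the elements of rank one or by those of rank two. Each of these sets is a single orbit. In rank one, $S_y\cap L_1=L\cap G_1$, so Theorem 1(a),(b) gives exactly $\Pi_1$. In rank two, the criterion and full faithfulness give exactly $\Pi_2$ and the pairwise inequivalent $\Xi(\tau)$.

*The tensor square.* The $S_y$-orbit of $(y_1,y_2)$ consists of the pairs $(y/2+x,\,y/2-x)$, with $x$ on a quadric
$$\mathcal X=\{x\in W:(x,x)=2c\},\qquad c\ne0.$$
The orbits of rank one and two have dimensions $17$ and $26$. Since $26+8=2\cdot17$, the geometric $L$-orbit of $(y_1,y_2)$ is Zariski open among pairs of rank one elements. Its $F$-points form one orbit, because $L$ is transitive in rank two and $G'$ is transitive on $\mathcal X$. Induction in stages, as in [DS], gives
$$(\Pi_1\otimes\Pi_1)|_P=\Theta(L^2(\mathcal X)).$$

Take $x=f_2+ce_2\in\mathcal X$. Its $Q_2$-orbit is the conull set of points not orthogonal to $X_2$. The group $A_2$ moves $x$ freely along $Fe_1$, so $L^2(\mathcal X)$ has no invariant vectors. By the criterion, $L^2(\mathcal X)=\vartheta(\tau)$ for some $\tau$.

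Let $N_W$ be the unipotent radical of $Q_1\subset G'$. The group $(Q_2)_x$ is transitive on $\widehat A_2\setminus\{0\}$, and $(D_2)_xA_2=\mathrm{Spin}(V_2)N_W$. Fourier transform along $A_2$ gives
$$L^2(\mathcal X)[\xi_2]=\operatorname{Ind}_{\mathrm{Spin}(V_2)N_W}^{D_2}(1\otimes x),$$
where $x$ is viewed as a character of $N_W$. This character is the product of $f_2$ and a nontrivial character $\psi'$ of $U=N_W\cap SL_2$. By the Schrödinger model and the projection formula, the fibre is $\Gamma\otimes\omega_2$. Hence $\tau\cong\Gamma$. Uniqueness of extensions gives $\Pi_1\otimes\Pi_1\cong\Xi(\Gamma)$.

### (b) $E_{7(-25)}$

The diagonal elements of $\mathcal O$ are the positive rescalings of $y$ and $wy$, where $w\in L$ interchanges the indices $1$ and $2$. The rescalings centralize $\mathrm{Spin}(8)$. The element $w$ normalizes it, preserves $J_{12}$, and interchanges $J_{13}$ and $J_{23}$.

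By Theorem 2(c), the condition at $y$ says that every $\mathrm{Spin}(8)$-type of $\sigma$ is a Cartan power of $J_{12}$ or of $J_{13}$. The condition at $wy$ says that it is a Cartan power of $J_{12}$ or of $J_{23}$. Both hold exactly when every type is a Cartan power of $J_{12}$, that is, a space of spherical harmonics.

### (c) Quaternionic Hermitian matrices

Here $\mathrm{Spin}(V)=SL_1(C)\times SL_1(C)$. The first factor lies in $U(y)$ and normally generates it. The second is the other factor of $G'$.

By Theorem 2, an exterior tensor product of representations of these two factors is conformal exactly when one factor acts trivially. In the split case this holds because the null cone is the union of the two axes. In the Hamilton case the permitted highest weights are $(s,\pm s)$.

Conjugation by $L\cap L_{n-1}$ respects the two factors of $G'$, so the condition is the same at every diagonal $y$. Theorem 1(c) completes the proof. ∎

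## References

[AL] E. Angelopoulos, M. Laoues, *Masslessness in n-dimensions*, Rev. Math. Phys. 10 (1998); arXiv:hep-th/9806100.

[BSZ] L. Barchini, M. Sepanski, R. Zierau, *Positivity of zeta distributions and small unitary representations*, Contemp. Math. 398 (2006).

[DS] A. Dvorsky, S. Sahi, *Explicit Hilbert spaces for certain unipotent representations III*, J. Funct. Anal. 201 (2003).

[FL] J. Frahm, Q. Labriet, *Exceptional theta correspondences via Plancherel formulas for rank one symmetric spaces*, arXiv:2603.11401.

[H] R. Howe, *On a notion of rank for unitary representations of the classical groups*, in Harmonic Analysis and Group Representations, Liguori, 1982.

[HKM] J. Hilgert, T. Kobayashi, J. Möllers, *Minimal representations via Bessel operators*, J. Math. Soc. Japan 66 (2014).

[HM] R. Howe, C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979).

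[KaS] D. Kazhdan, G. Savin, *The smallest representation of simply laced groups*, Israel Math. Conf. Proc. 2 (1990).

[KØ] T. Kobayashi, B. Ørsted, *Analysis on the minimal representation of O(p,q), III*, Adv. Math. 180 (2003).

[KoS] T. Kobayashi, G. Savin, *Global uniqueness of small representations*, Math. Z. 281 (2015).

[Ku] S. Kudla, *Splitting metaplectic covers of dual reductive pairs*, Israel J. Math. 87 (1994).

[L1] J.-S. Li, *Singular unitary representations of classical groups*, Invent. Math. 97 (1989).

[L2] J.-S. Li, *On the classification of irreducible low rank unitary representations of classical groups*, Compositio Math. 71 (1989).

[Lo] O. Loos, *Jordan Pairs*, Lecture Notes in Math. 460, 1975; and *On algebraic groups defined by Jordan pairs*, Nagoya Math. J. 74 (1979).

[Ma] G. Mackey, *The Theory of Unitary Group Representations*, University of Chicago Press, 1976.

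[Mo] C. Moore, *Group extensions of p-adic and adelic linear groups*, Publ. Math. IHÉS 35 (1968).

[MS] J. Möllers, B. Schwarz, *Bessel operators on Jordan pairs and small representations of semisimple Lie groups*, J. Funct. Anal. 272 (2017).

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, 1987.

[Sa] H. Salmasian, *Small principal series and exceptional duality for two simply laced exceptional groups*, arXiv:math/0608113.

[Sc] R. Scaramuzzi, *A notion of rank for unitary representations of general linear groups*, Trans. Amer. Math. Soc. 319 (1990).

[Ti] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, 1974.

[To] P. Torasso, *Méthode des orbites de Kirillov–Duflo et représentations minimales des groupes simples sur un corps local de caractéristique nulle*, Duke Math. J. 90 (1997).
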